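# Small points on semiabelian varieties: a determinant and a convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kühne's strong equidistribution theorem for small points on semiabelian varieties, at every place of a number field. Generic equidistribution follows from Lagrange interpolation at roots of unity and the product formula for one determinant. The Bogomolov conjecture then follows by taking convolution powers of a limit measure. The proof uses no arithmetic intersection numbers or arithmetic volumes, and it assumes no earlier case of either theorem.

## 1. Introduction

### The theorem

Let $G$ be a semiabelian variety over a number field $K$. As in [Kü], we take $K$ large enough that $G$ is an extension of an abelian variety $A$ by $\mathbb G_m^t$. Let $\bar G$ be the associated $(\mathbb P^1)^t$-bundle over $A$. Let $M$ be the line bundle of the boundary divisor, and let $N$ be the pullback of an ample symmetric line bundle on $A$. Then $L=M+N$ is ample, multiplication by $n\ge1$ extends to $\bar G$, and
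$$[n]^*M=nM,\qquad [n]^*N=n^2N .$$

The canonical height $\hat h=\hat h_M+\hat h_N$ is a Weil height for $L$. Both summands are nonnegative on $G(\bar K)$; for $\hat h_M$ this holds because the boundary divisor is effective and disjoint from $G$. Hence
$$0\le n\,\hat h(x)\le \hat h(nx)\le n^2\,\hat h(x)\qquad(x\in G(\bar K)).\tag{1}$$

Fix a place $v$ of $K$ and an embedding $\bar K\subset\mathbb C_v$. Write $X^{\rm an}$ for the complex or Berkovich analytic space of a variety $X$ over $\mathbb C_v$. The canonical metrics at $v$ give semipositive metrized bundles $\bar M,\bar N$ with $[n]^*\bar M=n\bar M$ and $[n]^*\bar N=n^2\bar N$; see [Zh2] and [CL1, Prop. 3.6]. Put $\bar L=\bar M+\bar N$.

Let $\delta_x$ be the uniform probability measure on the $\mathrm{Gal}(\bar K/K)$-orbit of $x$. A sequence $(x_i)$ in $G(\bar K)$ is *strict* if every proper algebraic subgroup of $G_{\bar K}$ contains $x_i$ for only finitely many $i$.

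**Theorem 1 (strong equidistribution).** *If $(x_i)$ is strict and $\hat h(x_i)\to0$, then at every place $v$*
$$\delta_{x_i}\longrightarrow \frac{c_1(\bar L)^{\dim G}}{\deg_L\bar G}\qquad\text{weakly on }\bar G^{\rm an}.$$

On the way we prove the following.

**Theorem 2 (Bogomolov conjecture).** *Let $X\subset G_{\bar K}$ be closed and irreducible. Suppose that $\{x\in X(\bar K):\hat h(x)<\varepsilon\}$ is Zariski dense in $X$ for every $\varepsilon>0$. Then $X$ is a translate of a connected algebraic subgroup by a torsion point.*

### Earlier proofs

For abelian varieties these results are due to Szpiro, Ullmo and Zhang [SUZ, Ul, Zh3]. For tori they are due to Zhang and Bilu [Zh1, Bi], and for almost split $G$ to Chambert-Loir [CL1]. Non-archimedean equidistribution was developed by Chambert-Loir [CL2] and Yuan [Yu]. In general, Theorem 2 is due to David and Philippon [DP], and Theorem 1 to Kühne [Kü].

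Theorem 1 combines equidistribution of generic sequences with Theorem 2.

For the generic part, Kühne applies Yuan's arithmetic Siu inequality along a tower of isogenies. He also needs Zhang's inequalities and Chambert-Loir's height estimates on the boundary. Ballaÿ and Sombra [BS] remove the isogenies and prove a much more general theorem, again from the arithmetic Siu inequality. Xue [Xu] extends Kühne's method to other metrics.

For Theorem 2, Kühne proves equidistribution on subvarieties, describes the singular limit measures, and compares them along the Faltings–Zhang map. Hultberg [Hu], following Luo and Yu [LY], instead reduces Theorem 2 to the abelian case.

### What is new

The theorems are known. The contribution is a replacement for each half of the proof; to my knowledge both arguments are new.

1. Proposition 6 compares Galois orbits with the preimages of roots of unity under a finite map to $\mathbb P^d$. Its proof is linear algebra with polynomials, together with the product formula. It replaces all the global Arakelov theory above, and it makes no distinction between split and non-split groups or between kinds of places.

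2. Section 5 deduces Theorem 2 from generic equidistribution *on groups alone*. If $\mu$ is a limit measure on $X$, then all high convolution powers of $\mu$ equal the canonical measure of a group. Fourier transforms show that $\mu$ itself equals that measure. No description of measures on subvarieties is needed.

Several ideas have antecedents. Interpolation determinants go back to Bombieri–Pila [BP] and Laurent [La], and Vandermonde determinants are applied to small points in [BR, Lo]. Comparing two point sets through Lagrange functions and a dimension count is in the spirit of Landau's density theorem; see [LO]. Exploiting the different growth of $M$ and $N$ under isogenies is Kühne's idea, and we pull back by $[n]$ as in [BS]. Ullmo [Ul] used the sum map on a curve, and Bilu [Bi] used characters.

## 2. Preliminaries

### Conventions and standard facts

Varieties and their points are taken over $\bar K$. If $X$ is projective, $X^{\rm an}$ is compact. It is also metrizable, because $\bar K$ is countable and dense in $\mathbb C_v$. So every sequence of probability measures on it has a weakly convergent subsequence. If $m_i\to\mu$ and $\Omega$ is open, then $\mu(\Omega)\le\liminf m_i(\Omega)$.

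For each place $w$ of $K$, fix an absolute value $|\cdot|_w$ on $\bar K$ above $w$ that extends a standard one on $\mathbb Q$. Take $|\cdot|=|\cdot|_v$ to be induced by $\mathbb C_v$. Put $n_w=[K_w:\mathbb Q_w]/[K:\mathbb Q]$, and let $\mathbb E$ denote the average over $\sigma\in\mathrm{Gal}(\bar K/K)$. The product formula and the Weil height read
$$\sum_w n_w\,\mathbb E\log|\sigma\alpha|_w=0\quad(\alpha\in\bar K^\times),\qquad h(x)=\sum_w n_w\,\mathbb E\log\|\sigma x\|_w,$$
where $\|\cdot\|_w$ is the maximum norm of homogeneous coordinates. We use Northcott's theorem, and the fact that morphisms of quasi-projective varieties send sets of bounded height to sets of bounded height [BG].

To identify the limit with the measure in Theorem 1, we need the basic local properties of such measures; see [CL3, §§1.2–1.3], [De] and [Gu, §3]. Let $X$ be irreducible and projective of dimension $d$.

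* **(M1)** For semipositive $\bar L_1,\dots,\bar L_d$, the measure $c_1(\bar L_1)\cdots c_1(\bar L_d)$ is positive, symmetric and multilinear. Its mass is $L_1\cdots L_d$.
* **(M2)** If $\pi:X'\to X$ is finite and surjective, with $X'$ irreducible, then $\pi_*\big(c_1(\pi^*\bar L_1)^d\big)=\deg\pi\cdot c_1(\bar L_1)^d$.
* **(M3)** Give $\mathcal O(1)$ on $\mathbb P^d$ the metric defined by the maximum norm. It is semipositive. The measure $\lambda=c_1(\bar{\mathcal O}(1))^d$ is Haar measure on $(S^1)^d$ if $v$ is archimedean, and the Dirac mass at the Gauss point otherwise.
* **(M4)** Call a function $\varphi$ *admissible* if it is the logarithm of the ratio of two semipositive metrics on one ample bundle $E$. We then write $\bar{\mathcal O}(\varphi)=\bar E-\bar E'$. Admissible functions span a dense subspace of $C(X^{\rm an})$. If $\varphi,g$ are admissible and $\Theta=c_1(\bar L_1)\cdots c_1(\bar L_{d-1})$, integration by parts gives
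$$\int\varphi\,c_1(\bar{\mathcal O}(g))\,\Theta=\int g\,c_1(\bar{\mathcal O}(\varphi))\,\Theta .$$

### Generic sequences of measures

It is convenient to allow averages of Galois orbits. A *generic sequence* on an irreducible variety $X$ is a sequence $(m_i)$ of finitely supported probability measures on $X(\bar K)$ such that:

* all $m_i$ are invariant under $\mathrm{Gal}(\bar K/K')$, for one number field of definition $K'$ of $X$;
* $m_i(Z)\to0$ for every closed $Z\subsetneq X$.

For $X\subset G$, the sequence is *small* if the maximum of $\hat h$ on the support of $m_i$ tends to $0$. These notions do not depend on $K$, so we may enlarge $K$ when working with them.

Call a measure on $X^{\rm an}$ *diffuse* if it vanishes on $Z^{\rm an}$ for every closed $Z\subsetneq X$. (Thus the Dirac mass at the Gauss point is diffuse.) In the rest of this section and in Section 3, $X$ is irreducible and projective of dimension $d\ge1$.

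**Lemma 3.** *A limit $\mu$ of a generic sequence $(m_i)$ supported on a set of bounded height is diffuse.*

*Proof.* Embed $X$ in a projective space. Given $Z$, choose a form $Q$ vanishing on $Z$ but not on $X$. We may assume everything is defined over $K$. Let $\|Q\|_w$ be the sum of the absolute values of the coefficients if $w$ is archimedean, and their maximum otherwise. Then
$$g_w(x)=\log\frac{\|Q\|_w\|x\|_w^{\deg Q}}{|Q(x)|_w}\ge0,$$
and $\sum_w n_w\,\mathbb E\,g_w(\sigma x)=\deg Q\cdot h(x)+O(1)$ whenever $Q(x)\neq0$. Markov's inequality gives $m_i(g_v>c)\le m_i(Q=0)+O(1/c)$. The set $\{g_v>c\}$ is an open neighbourhood of $Z^{\rm an}$, so $\mu(Z^{\rm an})=O(1/c)$ for every $c>0$. ∎

For a finite morphism $\psi:X\to\mathbb P^d$, put
$$\nu_\psi=c_1(\psi^*\bar{\mathcal O}(1))^d/\deg\psi .$$
Let $S_k\subset\mathbb A^d\subset\mathbb P^d$ be the set of $d$-tuples of $k$-th roots of unity.

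**Lemma 4.** *As $k\to\infty$ through primes, the uniform measures on $\psi^{-1}(S_k)$ form a generic sequence converging to $\nu_\psi$. In particular $\nu_\psi$ is diffuse.*

*Proof.* Over any field, a fixed nonzero polynomial vanishes at $O(k^{d-1})$ points of a $k\times\dots\times k$ grid. This gives genericity. It also shows that all but $O(k^{d-1})$ fibres over $S_k$ have exactly $\deg\psi$ points.

The uniform measures on $S_k$ tend to $\lambda$. For archimedean $v$ this is convergence of Riemann sums. Otherwise, the grid bound in the residue field shows that, for each polynomial $Q$, the value $|Q(\zeta)|$ is the Gauss norm of $Q$ for all but $O(k^{d-1})$ points $\zeta\in S_k$.

Suppose that $\psi$ is the quotient by a finite group $\Gamma$. Then $(\mathbb P^d)^{\rm an}=X^{\rm an}/\Gamma$, so only one $\Gamma$-invariant measure has image $\lambda$. Every limit point of our sequence is such a measure, and so is $\nu_\psi$ by (M2). This proves convergence in that case. In general, apply this to the normalization of $\mathbb P^d$ in a Galois closure of $\bar K(X)/\bar K(\mathbb P^d)$, and push forward to $X$ using (M2).

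Finally, the sets $\psi^{-1}(S_k)$ have uniformly bounded height, so Lemma 3 applies. ∎

For $f\in\bar K(X)^\times$, sets such as $\{|f|<a\}$ are taken inside the locus where $f$ is regular and nonzero. They are open in $X^{\rm an}$.

**Lemma 5.** *Let $\mu,\nu$ be diffuse probability measures on $X^{\rm an}$. Suppose that*
$$\mu(|f|<a)+\nu(|f|>b)\le1\qquad\text{for all } f\in\bar K(X)^\times\text{ and }0<a<b .$$
*Then $\mu=\nu$.*

*Proof.* Letting $a,b$ decrease to $c$ gives $\mu(|f|\le c)\le\nu(|f|\le c)$. Applied to $1/f$, this gives $\mu(|f|\ge c)\le\nu(|f|\ge c)$. So $\log|f|$ has the same law under $\mu$ and $\nu$.

Take $f=f_1^{n_1}\cdots f_l^{n_l}$ with $n_i\in\mathbb Z$. We find that the two laws of $(\log|f_1|,\dots,\log|f_l|)$ have Fourier transforms that agree on every rational line through $0$. By continuity they agree everywhere, so the two laws coincide.

Let $X_0\subset X$ be a dense affine open set. Both measures are carried by $X_0^{\rm an}$. They agree on the functions $\Phi(|f_1|,\dots,|f_l|)$, where $f_1,\dots,f_l$ is any list of nonzero generators of $\bar K[X_0]$ and $\Phi\in C_c(\mathbb R^l)$. By Stone–Weierstrass, these functions span a dense subalgebra of $C_0(X_0^{\rm an})$. ∎

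## 3. The determinant

**Proposition 6.** *Let $\psi:X\to\mathbb P^d$ be finite, and put $P=\psi^*\mathcal O(1)$. Let $f$ be a quotient of two nonzero sections of an ample bundle $E$. Let $(m_i)$ be a generic sequence with limit $\mu$, such that $h(\psi(x))\le C$ on the support of $m_i$ for all large $i$. Assume that $X,\psi,f$ are defined over $K$ and that the $m_i$ are $\mathrm{Gal}(\bar K/K)$-invariant. Then, for $0<a<b$ and every integer $s\ge1$,*
$$\mu(|f|<a)+\nu_\psi(|f|>b)\ \le\ 1+s\,d\,\frac{E\cdot P^{d-1}}{P^d}+\frac{d\,C}{s\,n_v\log(b/a)} .$$

The idea is as follows. Interpolation at points where $|f|>b$ produces many polynomials that are exponentially small where $|f|<a$. If too many conjugates lay in the latter region, a nonzero determinant would be too small for the product formula.

*Proof.* **Step 1: an equation for $f$.** Write $\psi=(1:u_1:\dots:u_d)$. Let $X^\circ$ be the open set where $u=(u_1,\dots,u_d)$, $f$ and $1/f$ are regular. Let $R\in\bar K[U_1,\dots,U_d,T]$ be irreducible with $R(u,f)=0$. Put
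$$e=\deg_TR,\qquad e_i=\deg_{U_i}R,\qquad \kappa=[\bar K(X):\bar K(u,f)].$$
Then $P^d=\deg\psi=\kappa e$.

If $e_i>0$, the rational map $X\dashrightarrow\mathbb A^d$ obtained from $u$ by replacing $u_i$ with $f$ has degree $\kappa e_i$. Its general fibre consists of isolated zeros of a section of $E$ on the preimage under $\psi$ of a line. So $\kappa e_i\le E\cdot P^{d-1}$, and
$$\rho:=\frac{e_1+\dots+e_d}{e}\le d\,\frac{E\cdot P^{d-1}}{P^d}.\tag{2}$$

Let $k$ be a large prime, and put $j=sk$ and $r=ek^d$. All asymptotic notation below refers to $k\to\infty$ with the other data fixed.

We work in the ring $\bar K[u,f]=\bar K[U,T]/(R)$. Let $V$ be the span of the monomials
$$u_1^{\alpha_1}\cdots u_d^{\alpha_d}f^{\,l}\qquad(0\le\alpha_i<k,\ \ 0\le l<e).$$
These are linearly independent; call them $\omega_1,\dots,\omega_r$. Define $V'$ in the same way with $0\le l<e+j$, so that $V+f^jV\subset V'$. The polynomials $R\,U^\beta T^l$ with $0\le\beta_i<k-e_i$ and $0\le l<j$ give independent relations among the monomials spanning $V'$. Hence
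$$\dim V'-r\ \le\ jk^d-j\prod_i(k-e_i)\ \le\ jk^{d-1}\sum_ie_i\ =\ s\rho r.\tag{3}$$

**Step 2: many small polynomials.** Fix $0<\eta<1$ and write $R_T=\partial R/\partial T$. Define
$$\Omega=\{\,b<|f|<1/\eta,\ \ |R_T(u,f)|>\eta\,\}\subset (X^\circ)^{\rm an},$$
$$Y=\{(\zeta,\theta)\in S_k\times\bar K:\ R(\zeta,\theta)=0,\ \ b<|\theta|<1/\eta,\ \ |R_T(\zeta,\theta)|>\eta\}.$$
The set $\psi^{-1}(S_k)$ has $(1+o(1))\kappa r$ points. The map $(u,f)$ sends those lying in $\Omega$ to $Y$, and it is at most $\kappa$-to-one outside a proper closed subset. So Lemma 4 gives
$$(\nu_\psi(\Omega)-o(1))\,r\le\#Y\le r .$$

For $y=(\zeta,\theta)\in Y$, consider the Lagrange polynomial
$$\ell_y=\frac{R(\zeta,T)}{(T-\theta)\,R_T(\zeta,\theta)}\ \prod_{i=1}^d\Big(\frac1k\sum_{\alpha=0}^{k-1}(U_i/\zeta_i)^\alpha\Big),$$
viewed as an element of $V$. It equals $1$ at $y$ and $0$ at the other points of $Y$. Its coefficients have absolute value at most $k^{O(1)}$, uniformly in $y$, by the definition of $Y$ and because $|1/k|\le k$.

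Put
$$W=V\cap f^j\,\mathrm{span}\{\ell_y:y\in Y\},\qquad q=\dim W .$$
This is an intersection of subspaces of $V'$ of dimensions $r$ and $\#Y$. By (3),
$$q/r\ \ge\ \nu_\psi(\Omega)-s\rho-o(1).\tag{4}$$
If $F=f^j\sum c_y\ell_y$ lies in $W$, evaluation at $y=(\zeta,\theta)$ gives $c_y=F(y)/\theta^j$. Thus
$$F=\sum_{y=(\zeta,\theta)\in Y}(f/\theta)^j\,F(y)\,\ell_y .$$

Set $B_w(x)=\max_l|\omega_l(x)|_w$. Suppose that the coefficients of $F\in W$ in the basis $(\omega_l)$ have absolute value at most $1$. Then $|F(y)|\le r\eta^{-e}$ on $Y$, and the last identity gives
$$|F(x)|\le k^{O(1)}\,(a/b)^j\,B_v(x)\qquad\text{for all }x\in X^\circ(\bar K)\text{ with }|f(x)|<a.\tag{5}$$
The implied constant does not depend on $x$ or $F$.

In the coefficient matrix of any basis of $W$, choose a $q\times q$ minor of largest absolute value. After renumbering the $\omega_l$, Cramer's rule gives a basis of $W$ of the form
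$$F_l=\omega_l+\sum_{l'>q}c_{ll'}\,\omega_{l'}\quad(1\le l\le q),\qquad |c_{ll'}|\le1 .$$
Put $F_l=\omega_l$ for $l>q$. The change of basis from $(\omega_l)$ to $(F_l)$ has determinant $1$.

**Step 3: the product formula.** We may assume $\mu(|f|<a)>0$. Fix $p$ with $0<p<\mu(|f|<a)$, and let
$$\Sigma=\{x\in X^\circ(\bar K):\ h(\psi(x))\le C,\ \ \delta_x(|f|<a)>p\}.$$
Each $m_i$ is a convex combination of orbit measures, so $m_i(|f|<a)\le p+m_i(\Sigma)$ for large $i$. Therefore $m_i(\Sigma)$ does not tend to $0$, and $\Sigma$ is Zariski dense. We can thus choose $x_1,\dots,x_r\in\Sigma$ with
$$\Delta=\det\big(\omega_l(x_i)\big)\ne0 .$$

For $\sigma\in\mathrm{Gal}(\bar K/K)$ we have $\sigma\Delta=\det(\omega_l(\sigma x_i))$. At a place $w\ne v$ we use the trivial bound
$$\log|\sigma\Delta|_w\le\sum_i\log B_w(\sigma x_i),$$
with an extra term $\log r!=O(r\log k)$ if $w$ is archimedean.

At $v$ we write $\sigma\Delta=\det(F_l(\sigma x_i))$. Let $p_\sigma$ be the number of rows $i$ with $|f(\sigma x_i)|<a$; then $\mathbb E\,p_\sigma>pr$. Every permutation matches at least $p_\sigma+q-r$ of these rows with columns $l\le q$, and (5) applies to the corresponding entries. Every entry of row $i$ is at most $rB_v(\sigma x_i)$ in absolute value. Expanding the determinant gives
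$$\log|\sigma\Delta|_v\le\sum_i\log B_v(\sigma x_i)+O(r\log k)-j\,(p_\sigma+q-r)\log(b/a).$$

Since $P$ is ample, $\Sigma$ has bounded height, and hence so does $f(\Sigma)$. So, uniformly for $x\in\Sigma$,
$$\sum_wn_w\,\mathbb E\log B_w(\sigma x)=(k-1)\sum_{i=1}^dh(u_i(x))+(e-1)\,h(f(x))\le dCk+O(1).$$
Insert these bounds in the product formula for $\Delta$ and divide by $r$. We obtain
$$n_v\,sk\,(p+q/r-1)\log(b/a)\le dCk+O(\log k).$$
Now use (4) and let $k\to\infty$:
$$p+\nu_\psi(\Omega)\le1+s\rho+\frac{dC}{s\,n_v\log(b/a)} .$$

Finally let $p\to\mu(|f|<a)$ and $\eta\to0$. Since $R_T(u,f)\neq0$ and $\nu_\psi$ is diffuse, $\nu_\psi(\Omega)$ tends to $\nu_\psi(|f|>b)$. With (2), this proves the proposition. ∎

## 4. Generic equidistribution

Let $H\subset G_{\bar K}$ be a connected algebraic subgroup of dimension $d\ge1$, with closure $\bar H$ in $\bar G$. In this section all bundles are restricted to $\bar H$. Put
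$$\mu_H=c_1(\bar L)^d/L^d .$$

By Noether normalization there is a finite morphism $\phi:\bar H\to\mathbb P^d$ with $\phi^*\mathcal O(1)=cL$ for some integer $c\ge1$. Put $\psi_n=\phi\circ[n]$. The bundle
$$P_n=\psi_n^*\mathcal O(1)=cnL+c(n^2-n)N$$
is ample, so $\psi_n$ is finite. Since $N$ is nef, $P_n^d\ge cn\,L\cdot P_n^{d-1}$. For any fixed ample $E$, some multiple of $L$ minus $E$ is ample. Therefore
$$\frac{E\cdot P_n^{d-1}}{P_n^d}=O(1/n).\tag{6}$$

**Lemma 7.** *The measures $\nu_{\psi_n}$ converge to $\mu_H$, and $\mu_H$ is diffuse.*

*Proof.* Pulling back by $[2]$ multiplies $M^i\cdot N^{d-i}$ both by $2^{2d-i}$ and by $\deg([2]|_{\bar H})$. So this number is nonzero for only one $i$. By (M1), only one of the measures $c_1(\bar M)^ic_1(\bar N)^{d-i}$ is nonzero. Consequently $\bar P_n'=c\,[n]^*\bar L=c(n\bar M+n^2\bar N)$ satisfies
$$c_1(\bar P_n')^d/P_n^d=\mu_H .$$

Put $\bar P_n=\psi_n^*\bar{\mathcal O}(1)$, and write $\bar P_1-\bar P_1'=\bar{\mathcal O}(g)$. Then $\bar P_n-\bar P_n'=\bar{\mathcal O}(g\circ[n])$. For admissible $\varphi$ with $\bar{\mathcal O}(\varphi)=\bar E-\bar E'$, (M4) gives
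$$\int\varphi\,\big(c_1(\bar P_n)^d-c_1(\bar P_n')^d\big)=\sum_{i=0}^{d-1}\int (g\circ[n])\,\big(c_1(\bar E)-c_1(\bar E')\big)\,c_1(\bar P_n)^i\,c_1(\bar P_n')^{d-1-i}.$$
By (M1), the right side is at most $2d\,\|g\|_\infty\,E\cdot P_n^{d-1}$ in absolute value. Dividing by $P_n^d$ and using (6) proves convergence.

There are only countably many closed subsets of $\bar H$. So Lemma 4 and a diagonal argument exhibit $\mu_H$ as the limit of a generic sequence supported on the sets $H\cap\psi_n^{-1}(S_k)$. A point $x$ of such a set has $h(\phi(nx))=0$, so $\hat h(x)\le\hat h(nx)=O(1)$ by (1). By Lemma 3, $\mu_H$ is diffuse. ∎

**Theorem 8.** *Every small generic sequence $(m_i)$ on $H$ converges to $\mu_H$.*

*Proof.* Passing to a subsequence, we may assume that $m_i\to\mu$, and we must show $\mu=\mu_H$. By Lemma 3, $\mu$ is diffuse.

Fix $f\in\bar K(H)^\times$ and $0<a<b$. Write $f$ as a quotient of sections of an ample bundle $E$. Enlarge $K$ so that $H,\phi,f$ are defined over $K$ and the $m_i$ are $\mathrm{Gal}(\bar K/K)$-invariant. Then every $\psi_n$ is defined over $K$.

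Choose $C$ such that $\hat h(x)\le1$ implies $h(\phi(x))\le C$. For fixed $n$ and all large $i$, (1) gives $\hat h(nx)\le1$ on the support of $m_i$, and hence $h(\psi_n(x))\le C$ there. Proposition 6 and (6) yield
$$\mu(|f|<a)+\nu_{\psi_n}(|f|>b)\le1+O(s/n)+O(1/s),$$
with constants independent of $n$ and $s$. Take $s=\lceil\sqrt n\,\rceil$ and let $n\to\infty$. By Lemma 7,
$$\mu(|f|<a)+\mu_H(|f|>b)\le1 .$$
Lemma 5 now gives $\mu=\mu_H$. ∎

## 5. The convolution

We note two consequences of (1). First, torsion points have height $0$. Second, sums of small points are small. Indeed, let $C_0$ bound $\hat h$ on sums of two points of height at most $1$. If $\hat h(x),\hat h(y)\le n^{-2}$, then
$$\hat h(x+y)\le\hat h(nx+ny)/n\le C_0/n.\tag{7}$$

**Proof of Theorem 2.** Let $X_k$ be the Zariski closure in $G$ of the $k$-fold sum $X+\dots+X$.

**Step 1: reduction to the case where $X_k$ is a group for large $k$.** Fix $x_0\in X$. The irreducible closed sets $X_k-kx_0$ increase with $k$, so they are eventually equal to some $H$. We have $0\in H$ and $H+H\subset H$. For $x\in H$, comparing dimensions gives $x+H=H$. So $H$ is a connected algebraic subgroup, and $X\subset x_0+H$.

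Let $z\in G/H$ be the image of $X$. For every $n$, the hypothesis and (1) give a point $x\in X$ with $\hat h(nx)\le1$, and $nx$ maps to $nz$. So the multiples of $z$ have bounded height, and $z$ is torsion by Northcott's theorem. Since $H$ is divisible, $x_0+H$ contains a torsion point $\tau$.

By (7), we may replace $X$ by $X-\tau$. Then $X\subset H$, and $X_k=H$ for all large $k$. We must show that $X=H$. This is clear if $X$ is a point, so assume $\dim X\ge1$.

**Step 2: small generic sequences on the sums.** Enlarge $K$ so that $X$ is defined over $K$. Since $X$ has only countably many closed subsets, the hypothesis gives a small generic sequence $(m_i)$ of orbit measures on $X$.

Starting from $m_i^{(1)}=m_i$, we construct small generic sequences on each $X_{k+1}$ of the form
$$m_i^{(k+1)}=m_i^{(k)}*m_{j(i)},\qquad j(i)\ge i .$$
Any such sequence is Galois invariant, and it is small by (7). To make it generic, enumerate the proper closed subsets $Z_1,Z_2,\dots$ of $X_{k+1}$. Each set
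$$Z_l'=\{x\in X_k:\ x+X\subset Z_l\}$$
is a proper closed subset of $X_k$. For $x\in X_k\setminus Z_l'$ we have $m_j(Z_l-x)\to0$ as $j\to\infty$. Choose $j(i)\geq i$ such that $m_{j(i)}(Z_l-x)\le1/i$ for all $l\le i$ and all $x\notin Z_l'$ in the finite support of $m_i^{(k)}$. Then, for each $l$ and all $i\ge l$,
$$m_i^{(k+1)}(Z_l)\le m_i^{(k)}(Z_l')+1/i,$$
which tends to $0$.

**Step 3: Fourier transforms.** Take $v$ archimedean. We may assume, by passing to a subsequence before the construction in Step 2, that $m_i$ converges to a measure $\mu$. By Lemma 3, applied to the closure of $X$ in $\bar G$, the measure $\mu$ is carried by $X(\mathbb C)$. By Lemma 7, $\mu_H$ is carried by $H(\mathbb C)$.

Let $\chi$ be a continuous unitary character of $H(\mathbb C)$, and write $\hat\mu(\chi)=\int\chi\,d\mu$. The function $\chi$ is bounded and continuous on an open subset of $\bar H(\mathbb C)$ that has full measure for both $\mu$ and $\mu_H$. So it may be used as a test function for weak convergence to either measure.

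Convolution multiplies Fourier transforms. Therefore
$$\int\chi\,dm_i^{(k)}\longrightarrow\hat\mu(\chi)^k .$$
For large $k$ we have $X_k=H$, so $m_i^{(k)}\to\mu_H$ by Theorem 8. Hence
$$\hat\mu(\chi)^k=\hat\mu_H(\chi)\qquad\text{for all large }k .$$
A complex number whose powers are eventually constant is $0$ or $1$. It follows that $\hat\mu(\chi)=\hat\mu_H(\chi)$ for every $\chi$.

A finite measure on a locally compact abelian group is determined by its Fourier transform, so $\mu=\mu_H$. But $\mu$ is carried by $X(\mathbb C)$, while $\mu_H$ is diffuse on $\bar H$. Thus $X=H$. ∎

**Proof of Theorem 1.** We may assume $\dim G\ge1$. Suppose that some proper closed subset of $G_{\bar K}$ contains $x_i$ for infinitely many $i$, and let $X$ be a minimal such subset. By minimality, $X$ is irreducible, and its points of height less than $\varepsilon$ are dense for every $\varepsilon>0$. By Theorem 2, $X=\tau+H$ with $\tau$ torsion and $\dim H<\dim G$. Then $X$ lies in the proper algebraic subgroup $\mathbb Z\tau+H$, contradicting strictness.

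So every proper closed subset contains $x_i$ for only finitely many $i$. Apply this to the union of the Galois conjugates of a proper closed subset $Z$. It gives $\delta_{x_i}(Z)=0$ for large $i$. Thus $(\delta_{x_i})$ is a small generic sequence on $G$, and Theorem 8 with $H=G$ gives the result at every place $v$. ∎
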